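# Head-on collisions of black holes in the particle limit: exact laws for high multipoles and high frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle of mass $m_0$ is released from rest at radius $r_0$ outside a Schwarzschild hole of mass $M$. For the standard conformally flat initial data, the energy radiated in the $\ell$-pole has been taken to fall off geometrically with $\ell$. We show that it falls off as $\ell^{-4}$, and we find the coefficient in closed form for every $r_0>2M$. The coefficient has a single maximum, at $r_0\approx3.33M$. This proves, for all sufficiently high multipoles, the nonmonotonic dependence on separation that has been known only numerically. We also find the exact high-frequency tail of every multipole, the quadrupole included, and of the total spectrum. In the family of data $H_2=\alpha K$, only $\alpha=1$ radiates a finite total energy, although the energy in each high multipole is least at an explicit $\alpha<1$. Other time-symmetric data make the multipole energies decay faster than any power.

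## I. Introduction and Overview

Radial infall has been a test problem for black hole radiation since the calculation of Davis, Ruffini, Press and Price [1]. For a fall from infinity they found multipole energies $E_\ell$ decreasing roughly as $e^{-2\ell}$. Mitsou [2] has refined those results through $\ell=6$.

Lousto and Price [3] treated a fall from finite radius, with Brill–Lindquist (BL) initial data [4]. They computed $\ell=2,3,4$, estimated the rest with a geometric series, and found a local maximum of the energy near $r_0=4.5M$. They later added $\ell=5$ [5]. They again described the falloff as exponential, but saw that the maximum becomes more prominent with increasing $\ell$, and ascribed it to the initial data. Martel and Poisson [6] evolved the wider family $H_2=\alpha K$. They found that the energy is least at some $\alpha<1$, and that for other values of $\alpha$ it can grow with $\ell$. Nonlinear simulations at mass ratios down to 1:100 have been compared with the particle results [7].

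All of these results are numerical and limited to a few multipoles. Recent analytic work on radial fall is post-Newtonian [8], or concerns the energy absorbed by the horizon [9]. To our knowledge, even the convergence of $\sum E_\ell$ has not been established for a fall from finite radius.

Here we solve the problem at high $\ell$ and at high frequency, with no expansion in $M/r_0$. Let $L=\ell+\frac12$ and $f_0=1-2M/r_0$, and define

$$
\mu\equiv\sin\beta_c=\Big(1-\frac{3M}{r_0}\Big)\sqrt{1+\frac{6M}{r_0}},\qquad I_n\equiv\int_{-\beta_c}^{\pi/2}\cos^n\beta\,d\beta .
\tag{1.1}
$$

A light ray leaving $r_0$ at elevation $\beta$ above the local horizontal escapes if $\beta>-\beta_c$. Our principal result for BL data is

$$
\lim_{\ell\to\infty}L^4E_\ell=C(r_0)\equiv\frac{18}{\pi}\,\frac{m_0^2M^2\sqrt{f_0}}{r_0^3}\,I_8 .
\tag{1.2}
$$

For each fixed $\ell\ge2$ we also show that, as $\omega\to\infty$,

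$$
\frac{dE_\ell}{d\omega}=\frac{9(2\ell+1)}{\pi}\frac{(\ell+2)!}{(\ell-2)!}\,\frac{m_0^2M^2f_0^5}{r_0^{12}\,\omega^{10}}\,\big[1+O(\omega^{-1})\big].
\tag{1.3}
$$

The method is to subtract a field that travels with the particle and never reaches infinity. What remains is essentially a free wave, whose initial value we can calculate. Three ingredients have precedents:

- Subtracting a local singular field is standard in self-force work [10].
- The jump conditions at a radially falling particle, and the continuity of the metric there, are known, with explicit jumps through the fourth derivative [11]. The effect found here first appears in the fifth.
- Missing tidal fields are a recognized source of spurious radiation in conformally flat data [12].

Section II sets out the equations and the initial data. Section III carries out the subtraction and propagates the remainder to infinity. Section IV gives the waveforms, spectra and energies, and Sec. V compares them with published tables. We use $c=G=1$, signature $-+++$, and first-order perturbation theory in $m_0/M$.

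## II. Mathematical approach

### A. Variables and conventions

We use the normalization of Ref. [3]. Let $f=1-2M/r$, let $x=r+2M\ln(r/2M-1)$, and let $u=t-x$. We define

$$
\lambda=\tfrac12(\ell-1)(\ell+2),\quad \Lambda=\lambda+\frac{3M}{r},\quad b=\frac{3M}{r^2\Lambda},\quad a=\frac{\lambda+1}{r}-fb,\quad \kappa=\sqrt{32\pi L}\;m_0 .
$$

Note that $\partial_r\Lambda^{-1}=b/\Lambda$. In terms of the Regge–Wheeler gauge perturbations $K$ and $H_2$, the Moncrief–Zerilli function [13] is

$$
\psi=\frac{r}{\lambda+1}\Big[K+\frac f\Lambda\,(H_2-r\,\partial_rK)\Big].
\tag{2.1}
$$

Let $\nabla_i$ and $\Box$ refer to the two-metric $-f\,dt^2+dr^2/f$. The wave equation is

$$
(\Box-U)\psi=\frac{\mathcal S}{f},\qquad U=\frac{2\lambda(\lambda+1)}{r^2\Lambda}+fb^2+\partial_r(fb).
\tag{2.2}
$$

The Zerilli potential is $V=fU>0$, and $U=L^2/r^2+O(r^{-2})$ uniformly in $\ell$. For a particle at $r=R$, with $\varepsilon_0=\sqrt{f_0}$, the source is [3,6]

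$$
\mathcal S=\frac{\kappa f^3}{(\lambda+1)\varepsilon_0\Lambda}\Big\{\delta'(r-R)-\frac{1}{r^2f}\Big[(\lambda+1)r-3M-\frac{6M\varepsilon_0^2}{\Lambda}\Big]\delta(r-R)\Big\}.
\tag{2.3}
$$

Any vacuum solution $\psi$ determines a solution of the linearized Einstein equations [13]. The $(t,r)$ part $h_{ij}$ of the metric perturbation is trace free, and

$$
K=\nabla^ir\,\nabla_i\psi+a\psi,\qquad h_{ij}\nabla^jr=r\nabla_iK-\Lambda\,(\nabla_i\psi-b\psi\,\nabla_ir).
\tag{2.4}
$$

The Einstein equations with one angular index read

$$
\nabla^jh_{ij}=\nabla_iK .
\tag{2.5}
$$

### B. Initial data

The slice $t=0$ is time symmetric, so $\partial_t\psi=0$ there. Let $s$ be outward proper distance from the particle, and let a prime denote $d/ds$, so that $r'=\sqrt f$. The Hamiltonian constraint [6] is

$$
-(r^2K')'+\ell(\ell+1)K+rr'(H_2-K)'+(\lambda+2)(H_2-K)=\kappa\,\delta(s).
\tag{2.6}
$$

Away from the particle it is solved by (2.4), with $\psi$ arbitrary. Equations (2.4) then give

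$$
H_2-K=r\,\mathcal P\psi,\qquad \mathcal P\psi\equiv\psi''-U\psi-b\,r'\psi'-b\Big(a-\frac{M}{r^2}\Big)\psi .
\tag{2.7}
$$

This is equivalent to Eqs. (2.25) and (2.26) of Ref. [14].

The BL data are

$$
H_2=K=K_1\equiv\frac{\kappa\,e^{-L|\sigma|}}{2L\sqrt{rr_0}},\qquad \sigma\equiv\int_0^s\frac{ds}{r}.
\tag{2.8}
$$

We write $\psi_0$ for the corresponding function (2.1). It obeys $\mathcal P\psi_0=0$ on each side of the particle.

We also consider the family $H_2=\alpha K$ of Ref. [6], with $\alpha>-1$. We require decay at infinity, and at the throat $r=2M$ we impose $rK'=LK$, the condition satisfied by (2.8). Reference [6] instead fixes the inner solution by a hypergeometric series. The two choices differ by a homogeneous solution of (2.6), and they coincide at $\alpha=1$.

### C. Laplace transforms

Let $y_+(x,\omega)$ and $y_-(x,\omega)$ solve $y_{xx}+(\omega^2-V)y=0$, and represent unit waves incident from infinity and from the horizon. Suppose that $-\chi_{tt}+\chi_{xx}-V\chi=F$, with $\chi=\chi_0$ and $\chi_t=0$ at $t=0$. The outgoing amplitude and the spectrum are [3]

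$$
A[\chi_0,F]=\frac12\int\chi_0\,y_+\,dx+\frac1{2i\omega}\int_0^\infty dt\,e^{i\omega t}\!\int F\,y_+\,dx,\qquad
\frac{dE_\ell}{d\omega}=\frac{(\ell+2)!}{(\ell-2)!}\,\frac{\omega^2|A|^2}{64\pi^2}.
\tag{2.9}
$$

Since $V$ is positive and integrable, the functions $y_\pm$ are complete [15]. Hence

$$
\frac1{2\pi}\sum_\pm\int_0^\infty\omega^2\Big|\int\chi_0\,y_\pm\,dx\Big|^2d\omega=\|\chi_0\|^2\equiv\int(\chi_{0,x}^2+V\chi_0^2)\,dx .
\tag{2.10}
$$

For data that tend to a constant at the horizon, the inner integral is defined by continuity in this norm. This agrees with the analytic continuation used in Ref. [3].

Applying completeness to $F$ as well gives

$$
\sqrt{E_\ell}\le{\rm const}\times L^2\Big(\|\chi_0\|+\int_0^\infty\|F\|_{L^2(dx)}\,dt\Big).
\tag{2.11}
$$

The amplitude is linear in $(\chi_0,F)$, so the same bound controls the error in $\sqrt{E_\ell}$ when the data or the source are approximated.

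If $\partial_tF=0$ at $t=0$, two integrations by parts give

$$
\omega^2A[\chi_0,F]=-A[\chi_2,\partial_t^2F],\qquad \chi_2\equiv\chi_{0,xx}-V\chi_0-F|_{t=0}.
\tag{2.12}
$$

## III. Analytic implementation

### A. Jumps at the particle

We use Fermi coordinates based on the world line, in which the two-metric is

$$
-N^2d\tau^2+ds^2,\qquad N=1-\frac{M}{R^3}s^2+O(s^3).
\tag{3.1}
$$

The slice $\tau=0$ is the slice $t=0$. A dot denotes $d/d\tau$. On the world line $\dot R^2=\varepsilon_0^2-f$, $\ddot R=-M/R^2$ and $\partial_sr=\varepsilon_0$.

For a test function $\Phi$, Eq. (2.3) gives

$$
\iint\frac{\mathcal S}{f}\,\Phi\,dt\,dr=-\frac{\kappa}{\lambda+1}\int\frac{d\tau}{\Lambda}\Big\{f\,\partial_r\Phi+\Big[\frac{\lambda+1}{r}+\frac M{r^2}+b\,(f-2\varepsilon_0^2)\Big]\Phi\Big\}.
$$

We substitute $f\partial_r=\varepsilon_0\partial_s-\dot R\,\partial_\tau$ and integrate by parts. The result must equal $\int([\partial_s\psi]\Phi-[\psi]\,\partial_s\Phi)\,d\tau$, where the brackets denote jumps across $s=0$. Therefore

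$$
[\psi]=J,\qquad[\partial_s\psi]=\varepsilon_0bJ-q,\qquad J(r)\equiv\frac{\kappa\varepsilon_0}{(\lambda+1)\Lambda},\qquad q(r)\equiv\frac{\kappa}{r\Lambda},
\tag{3.2}
$$

all evaluated at $r=R$. At $t=0$ these two conditions reproduce the delta function in (2.6) and make $K$ continuous. Thus the data of Sec. II B satisfy them, and any function that satisfies them defines a solution of the constraint.

Let $w$ be the analytic vacuum solution, near the world line, with Cauchy data (3.2) on $s=0$. Its derivatives there are the jumps that the wave equation requires. We now compute the metric perturbation that belongs to $w$.

Write $w=J(r)+z$. Since $(\lambda+1)J=\varepsilon_0rq$ and $q_r=-\lambda q/(r\Lambda)$, Eq. (2.2) gives $(\Box-U)J=2\varepsilon_0q_r$. On $s=0$ we therefore have

$$
z=0,\qquad z_s=-q,\qquad z_{ss}=-2\varepsilon_0q_r .
$$

By (2.4), $K=\varepsilon_0q+\nabla^ir\,\nabla_iz+az$, which vanishes on $s=0$. Using $\nabla_i\nabla_jr=(M/r^2)g_{ij}$, we find there that

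$$
\partial_sK=(\varepsilon_0^2+\dot R^2-2\varepsilon_0^2)\,q_r-\Big(a+\frac M{r^2}\Big)q=-\frac{\kappa}{R^2}\equiv k(\tau).
\tag{3.3}
$$

The right side of the second equation in (2.4) is then $r\nabla_iK-\Lambda\nabla_iz=0$ on the world line. Because $h_{ij}$ is trace free and $\nabla r$ is not null outside the horizon, $h_{ij}=0$ there too.

Let $H$ and $H_1$ be the diagonal and off-diagonal components of $h_{ij}$ in the orthonormal Fermi frame. Equation (2.5) becomes

$$
N^{-2}\partial_s(N^2H)-N^{-1}\partial_\tau H_1=\partial_sK,\qquad N^{-2}\partial_s(N^2H_1)=N^{-1}\partial_\tau(H+K).
$$

The first of these gives $H=ks+O(s^2)$. The second then gives $H_1=\dot k\,s^2+O(s^3)$. Returning to the first, we obtain

$$
\partial_s(H-K)=\Big(\ddot k+\frac{4M}{R^3}k\Big)s^2+O(s^3).
$$

At $\tau=0$ we have $H=H_2$ and $\ddot k=2Mk/r_0^3$. By (2.7),

$$
\mathcal Pw=-\frac{2M\kappa}{r_0^6}\,s^3+O(s^4).
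\tag{3.4}
$$

Now let $w_0$ be the outer branch of the BL function $\psi_0$ minus its inner branch, each continued across $s=0$. It has the same value and slope as $w$ at $s=0$, but $\mathcal Pw_0=0$. It follows that

$$
w_0-w=\frac{M\kappa}{10\,r_0^6}\,s^5+O(s^6).
\tag{3.5}
$$

For every $\ell$, then, the BL data have the required jumps through the fourth derivative. The jump in the fifth derivative is too large by exactly $12M\kappa/r_0^6$.

### B. A local field that carries no radiation

Take a tube $|s|\le s_0$ around the world line, extended in Kruskal coordinates to a finite $\tau$ beyond the horizon. We choose $s_0$ so small that the coordinates (3.1) are regular, the end of the tube lies inside the hole, and its section $\tau=0$ lies outside.

In terms of $\xi=Ls/R(\tau)$,

$$
\frac{R^2}{L^2}(\Box-U)\sim\partial_\xi^2-1+\sum_{j\ge1}L^{-j}\mathcal D_j .
$$

Each $\mathcal D_j$ is a differential operator with coefficients that are polynomial in $\xi$ and smooth in $\tau$. The conditions (3.2) also have expansions in $1/L$. They begin with $[\psi]=O(\kappa L^{-4})$ and $[\partial_\xi\psi]\simeq-2\kappa L^{-3}$. We seek a solution

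$$
\frac{\kappa}{L^3}\sum_{j\ge0}L^{-j}P_j^\pm(\tau,\xi)\,e^{-|\xi|},
\tag{3.6}
$$

where $P_j^\pm$ are polynomials in $\xi$ and $\pm$ is the sign of $\xi$.

At each order we must solve $(\partial_\xi^2\mp2\partial_\xi)P_j^\pm=$ a known polynomial. This is always possible. It leaves one free constant on each side, and the two jump conditions fix both. In particular $P_0^\pm=1$. The solution is unique, and is therefore even in $\tau$.

Truncate (3.6) at $j=n$. The wave equation then holds on each side with error $O(\kappa L^{-n-2})$, and each derivative of this error costs at most one power of $L$. The jump conditions hold with error $O(\kappa L^{-n-3})$.

Let $d$ be $w$ minus the difference of the two truncated branches. The wave equation expresses the $s$ derivatives of $d$ at $s=0$ in terms of these errors, so through tenth order they are $O(\kappa L^{6-n})$. For $s>0$ we add the tenth-degree Taylor polynomial of $d$. We then multiply by a smooth cutoff in $s$ that equals one near $s=0$ and vanishes near $|s|=s_0$. Call the result $\psi^{\rm loc}$.

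The jumps of $\psi^{\rm loc}$ are exactly those of $w$, through the tenth derivative. Consequently

$$
F/f\equiv\mathcal S/f-(\Box-U)\psi^{\rm loc}
$$

is a $C^8$ function, even in $t$. It is $O(\kappa L^{8-n})$, together with its first eight derivatives.

The tube is compact and $\partial_t$ is a smooth vector field on it. On its exterior part $t+x$ is bounded above, and $f\le e^{x/2M}$. The $L^1$ and $L^2$ norms in $x$ of $F$ and of its time derivatives therefore decay as $e^{-t/2M}$. For $j\le6$,

$$
\int_0^\infty\big(\|\partial_t^jF\|_{L^1}+\|\partial_t^jF\|_{L^2}\big)\,dt=O(\kappa L^{8-n}).
\tag{3.7}
$$

The difference $\chi=\psi-\psi^{\rm loc}$ has source $F$ and zero initial velocity. It has the same outgoing radiation as $\psi$, because $\psi^{\rm loc}$ vanishes at large $r$. Since $n$ is arbitrary, Eqs. (2.11) and (3.7) give the key reduction: *up to any inverse power of $L$, the radiation is that of a free wave with initial value $\chi_0=(\psi-\psi^{\rm loc})|_{t=0}$.* From now on $n$ is fixed and large.

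### C. The initial mismatch at large $\ell$

Take the BL data first. On each side of the particle, $\psi_0$ is $e^{-L|\sigma|}$ times a smooth factor, and $L|\sigma|=|\xi|+O(\xi^2/L)$. Within the tube it therefore has an expansion of the form (3.6). For small $s_0$, the remainder and its $\xi$ derivatives are bounded by the first omitted power of $L$ times $e^{-|\xi|/2}$. The contribution to the norm from outside the tube is exponentially small.

Hence $\chi_0\sim\kappa L^{-3}\sum_jL^{-j}c_j(\xi)$. Each $c_j$ decays, and is $C^1$ at $\xi=0$.

At $\tau=0$, and apart from the negligible residual, the wave equation gives

$$
\mathcal P\psi^{\rm loc}=\frac{\partial_\tau^2\psi^{\rm loc}}{N^2}-\Big(\frac{N'}{N}+br'\Big)\partial_s\psi^{\rm loc}-b\Big(a-\frac M{r^2}\Big)\psi^{\rm loc}.
$$

To leading order we may insert $\psi^{\rm loc}=\kappa L^{-3}e^{-L|s|/R}$. In units of $(M/r_0^3)\psi^{\rm loc}$, the three terms are $-|\xi|$, $-2|\xi|$ and $-3$.

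We also have $\mathcal P\psi_0=0$, and $(r_0/L)^2\mathcal P=\partial_\xi^2-1+O(1/L)$. The operator $\partial_\xi^2-1$ has no decaying $C^1$ null vector. Therefore $c_0=c_1=0$, and

$$
(\partial_\xi^2-1)\,c_2=\frac{3M}{r_0}(1+|\xi|)\,e^{-|\xi|}.
$$

The solution gives

$$
\chi_0=-\frac{3M\kappa}{4r_0L^5}\,G(\xi),\qquad G=(3+3|\xi|+\xi^2)\,e^{-|\xi|},\qquad \hat G(p)=\frac{16}{(1+p^2)^3},
\tag{3.8}
$$

with relative error $O(1/L)$ in the norm (2.10). Here $\hat G=\int Ge^{-ip\xi}d\xi$.

The function $G$ is $C^4$, and its fifth derivative jumps by $-16$. Equation (3.8) therefore predicts a jump $12M\kappa/r_0^6$ in $\partial_s^5\chi_0$. This agrees with (3.5), which was found by a different route.

For general $\alpha$, write $K=K_1+(\alpha-1)Z$. Equation (2.6) becomes

$$
-(r^2Z')'+(\alpha-1)\,rr'Z'+\big[\ell(\ell+1)+(\alpha-1)(\lambda+2)\big]Z=-rr'K_1'-(\lambda+2)K_1 .
\tag{3.9}
$$

The square bracket is $\gamma^2L^2+O(1)$, where $\gamma^2=(1+\alpha)/2$.

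Multiply (3.9) by $Z$ and integrate. The boundary term at the throat is nonnegative, and the first-derivative term is of relative size $1/L$. For large $L$ the problem is thus coercive and has a unique solution. The norm $[\int(r^2Z'^2+L^2Z^2)\,ds]^{1/2}$ is at most a constant times $L^{-1}$ times the $L^2(ds)$ norm of the right side. The equation itself then bounds $r^2Z''$.

Now take the trial function $(\kappa/Lr_0)Z_0(\xi)$, cut off outside the tube, where

$$
(\gamma^2-\partial_\xi^2)Z_0=-\tfrac14e^{-|\xi|}.
$$

It satisfies (3.9) with relative error $O(1/L)$, so it approximates $Z$ to that accuracy. By (2.1), the initial $\psi$ changes by $2r_0L^{-2}(\alpha-1)Z$, again with relative error $O(1/L)$ in the norm (2.10).

Altogether, $\chi_0\simeq\phi(\xi)$, where

$$
\hat\phi(p)=-\frac{\kappa}{L^3}\left[\frac{\alpha-1}{(1+p^2)(\gamma^2+p^2)}+\frac{12M}{r_0L^2(1+p^2)^3}\right].
\tag{3.10}
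$$

Each term has relative error $O(1/L)$, uniformly for $\alpha$ in a compact subset of $(-1,\infty)$.

### D. Escape through the potential barrier

Let $x_0=x(r_0)$, and define

$$
\Omega=\frac{\omega}{L},\qquad\Omega_0=\frac{\sqrt{f_0}}{r_0},\qquad\Omega_c=\frac1{\sqrt{27}\,M},\qquad p=\sqrt{\Omega^2/\Omega_0^2-1}.
$$

Then $\cos\beta_c=\Omega_0/\Omega_c$. We may replace $\xi$ by $L\Omega_0(x-x_0)$ in our profiles, at a relative cost $O(1/L)$ in norm.

Consider any fixed even profile $\phi\in H^1(\mathbb R)$. The norm of $\chi_0=\phi(\xi)$ is at most a constant times $L^{1/2}\|\phi\|_{H^1}$. By (2.10) and density, it is enough to treat smooth $\phi$ of compact support.

Let $\Omega$ lie in a compact set $\mathcal C\subset(\Omega_0,\infty)$ that excludes $\Omega_c$. The potential is $L^2f/r^2$, which has a single maximum, plus a term that is integrable uniformly in $L$. There are either no turning points or two simple ones, and $x_0$ lies in an allowed region. The Liouville–Green and Airy approximations, with their standard error bounds [16], then apply uniformly on $\mathcal C$. They show that $y_\pm$ and $L^{-1}\partial_xy_\pm$ are bounded near $x_0$, and that

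$$
|y_\pm(x_0)|^2=\frac{W_\pm}{\sqrt{1-\Omega_0^2/\Omega^2}}+o(1).
\tag{3.11}
$$

For $\Omega>\Omega_c$ we have $W_+=W_-=1$. For $\Omega_0<\Omega<\Omega_c$, the wave incident from the far side of the barrier has $W=0$. The wave incident from the particle's side has

$$
W=4\cos^2\Big(L\Theta-\frac\pi4\Big),\qquad\Theta(\Omega)=\Big|\int_{x_t}^{x_0}\sqrt{\Omega^2-f/r^2}\,dx\Big|,
\tag{3.12}
$$

where $x_t$ is the turning point on that side.

For bounded $\xi$, the function $y_\pm$ is $y_\pm(x_0)\cos p\xi$, plus a bounded multiple of $\sin p\xi$, plus $o(1)$. Since $\phi$ is even,

$$
\int\chi_0\,y_\pm\,dx=\frac{\hat\phi(p)\,y_\pm(x_0)+o(1)}{L\Omega_0}.
$$

Using $\Omega\,d\Omega=\Omega_0^2\,p\,dp$, we obtain on $\mathcal C$

$$
\frac{\omega^2}{L}\Big|\int\chi_0\,y_\pm\,dx\Big|^2d\omega=\Omega_0\Big[(1+p^2)\,|\hat\phi|^2\,W_\pm+o(1)\Big]dp .
\tag{3.13}
$$

It remains to control the frequencies outside $\mathcal C$. Because $d\Theta/d\Omega>0$, the Riemann–Lebesgue lemma replaces (3.12) by its mean value in integrals. The mean of $W_++W_-$ is therefore 2 throughout $\mathcal C$.

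As $\mathcal C$ is enlarged, the integral of (3.13), summed over both signs, approaches $\Omega_0\int_{-\infty}^\infty(1+p^2)|\hat\phi|^2dp$. This is exactly the limit of $2\pi\|\chi_0\|^2/L$. By the sum rule (2.10), the remaining frequencies carry an arbitrarily small part of the energy.

Thus (3.13) holds on the whole frequency axis, with $W_\pm=0$ below $\Omega_0$ and with an error whose absolute integral tends to zero. In particular,

$$
E_\ell\simeq\frac{L^5\,\Omega_0}{256\pi^2}\int_{-\tan\beta_c}^\infty(1+p^2)\,|\hat\phi(p)|^2\,dp .
\tag{3.14}
$$

For $r_0>3M$, the negative values of $p$ account for the mean weight 2 below $\Omega_c$. For $r_0<3M$, the angle $\beta_c$ is negative and only $\Omega>\Omega_c$ contributes.

The argument applies unchanged to convergent sequences of starting radii and of profiles. The limit is therefore locally uniform in $r_0$, including at $r_0=3M$, and in $\alpha$.

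## IV. Waveforms and spectra

We insert (3.10) in (3.14) and set $p=\tan\beta$. As $\ell\to\infty$,

$$
\boxed{\;E_\ell=[1+o(1)]\,\frac{m_0^2\sqrt{f_0}}{8\pi r_0}\int_{-\beta_c}^{\pi/2}\left[\frac{2(\alpha-1)}{2+(\alpha-1)\cos^2\beta}+\frac{12M\cos^2\beta}{r_0L^2}\right]^2\cos^4\beta\,d\beta\;}
\tag{4.1}
$$

The two functions of $\beta$ in the bracket are linearly independent. The integral is therefore bounded below by a constant times $(|\alpha-1|+L^{-2})^2$. The error in (4.1) is thus a relative one, even when $\alpha$ depends on $\ell$ within a compact range.

Setting $\alpha=1$ proves (1.2), with

$$
I_8=\frac{35}{128}\Big(\frac\pi2+\beta_c\Big)+\frac{7}{32}\sin2\beta_c+\frac7{128}\sin4\beta_c+\frac1{96}\sin6\beta_c+\frac1{1024}\sin8\beta_c .
$$

The total energy for BL data is finite, but the multipole sum converges only as a power. The multipoles beyond $\ell$ contribute asymptotically $C(r_0)/(3\ell^3)$.

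For fixed $\alpha\ne1$, on the other hand, $E_\ell$ tends to a positive constant and the total energy is infinite.

The spectrum of a high multipole follows from (3.13). For BL data it is

$$
\frac{dE_\ell}{d\omega}\simeq\frac{18\,m_0^2M^2f_0^5}{\pi r_0^{12}}\,\frac{L^5}{\omega^{10}}\,\frac{W_+}{\sqrt{1-L^2\Omega_0^2/\omega^2}},
\tag{4.2}
$$

with an error whose absolute integral is $o(L^{-4})$.

For $r_0\le3M$ this spectrum has no bumps. For $r_0>3M$, the band $L\Omega_0<\omega<L\Omega_c$ holds a row of fully modulated bumps, given by (3.12). Their spacing is $2\pi/T$, where $T=2\,d\Theta/d\Omega$ is the travel time of a ray from $r_0$ to the barrier and back. The mechanism is the two-pulse interference proposed in Ref. [3]. At high $\ell$, however, the two pulses are the direct and reflected parts of the initial mismatch.

Next we hold $\ell\ge2$ fixed and let $\omega\to\infty$. By (3.5), $\chi_0$ is $C^4$, and $\partial_x^5\chi_0$ jumps by $D=12M\kappa f_0^{5/2}/r_0^6$. Three applications of (2.12) give

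$$
A=-\omega^{-6}A[\chi_6,\partial_t^6F].
$$

Here $\chi_6$ is $D\,\delta(x-x_0)$ plus an integrable function of bounded variation. Since $y_+=e^{-i\omega x}+O(1/\omega)$ uniformly in $x$, that function contributes $O(1/\omega)$ to $A[\chi_6,\partial_t^6F]$. So does the source, by (3.7). Therefore

$$
A(\omega)=-\frac{6M\kappa f_0^{5/2}}{r_0^6\,\omega^6}\,e^{-i\omega x_0}\big[1+O(\omega^{-1})\big].
\tag{4.3}
$$

With (2.9), this proves (1.3). In the time domain, the waveform is a $C^5$ function plus

$$
\frac{M\kappa f_0^{5/2}}{20\,r_0^6}\,(u+x_0)^5\,\theta(u+x_0),
\tag{4.4}
$$

where $\theta$ is the unit step function. This term begins at the retarded time of the release.

The sum over $\ell$ falls off more slowly than any one of its terms. Let $E_\ell(\omega)$ be the energy in the $\ell$-pole at frequencies above $\omega$. The expansion of Sec. III C gives $\|\chi_2\|=O(\kappa L^{-5/2})$. Equations (2.11) and (2.12) then show that $\int\omega^4\,dE_\ell$ is bounded uniformly in $\ell$. Together with (1.2), this gives

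$$
\omega^4E_\ell(\omega)\le{\rm const}\times\min(1,\omega^4/L^4).
$$

If $\omega\to\infty$ with $L/\omega\to Y>0$, then (4.2) gives

$$
\omega^4E_\ell(\omega)\to\frac{18\,m_0^2M^2\sqrt{f_0}}{\pi r_0^3\,Y^4}\int_{-\beta_c}^{\pi/2}\theta(Y\Omega_0-\cos\beta)\cos^8\beta\,d\beta .
$$

By dominated convergence, $\omega^{-1}\sum_\ell$ becomes $\int dY$. The total energy above frequency $\omega$ therefore obeys

$$
\lim_{\omega\to\infty}\omega^3\sum_\ell E_\ell(\omega)=\frac{6\,m_0^2M^2f_0^2}{\pi r_0^6}\Big(\frac8{15}+\mu-\frac23\mu^3+\frac15\mu^5\Big).
\tag{4.5}
$$

The last factor is $I_5$.

Misner data differ from BL data by an image term [14]. That term is smooth outside the horizon and has a norm exponentially small in $L$. All of our results for $\alpha=1$ therefore hold for Misner data as well.

## V. Discussion

The most striking finding of Ref. [3] was that the radiated energy is not monotonic in $r_0$. At high $\ell$ we can now prove this and locate the maximum.

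Put $\eta=M/r_0$, so that $0<\eta<\frac12$. Then

$$
C\propto\eta^3\sqrt{1-2\eta}\;I_8,\qquad I_8=\int_{-\mu}^1(1-z^2)^{7/2}dz,\qquad\frac{d\mu}{d\eta}=-\frac{27\eta}{\sqrt{1+6\eta}} .
$$

The integrand is log-concave, so $\ln I_8$ is a concave increasing function of $\mu$. The last equation shows that $\mu$ is concave in $\eta$. Hence $\ln C$ is strictly concave in $\eta$. Since $C$ vanishes at both ends of the interval, it has exactly one maximum, determined by

$$
\frac3\eta-\frac1{1-2\eta}=\frac{27\eta\,(1-\mu^2)^{7/2}}{I_8\sqrt{1+6\eta}} .
\tag{5.1}
$$

The left side minus the right side is about $+0.09$ at $\eta=0.300$ and $-0.23$ at $\eta=0.302$. The maximum is thus at $r_0\approx3.33M$, where $C\approx0.058\,m_0^2/M$.

Convergence in (1.2) is locally uniform. Take any compact range of $r_0$ with this radius in its interior. For all sufficiently large $\ell$, the energy $E_\ell$ is nonmonotonic on that range, and the position of its largest value tends to the root of (5.1). The tabulated peaks [5] lie near $4.5M$ for $\ell=2$, near $3.5M$ for $\ell=3$, and near $3M$ for $\ell=4$ and 5.

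Equation (4.1) also accounts for the preference for $\alpha<1$ found in Ref. [6]. Over any compact range of $\alpha$ with 1 in its interior, the minimum requires $\alpha-1=O(L^{-2})$. In that regime (4.1) is quadratic in $\alpha-1$, and we find

$$
1-\alpha_{\min}\simeq\frac{12M}{r_0L^2}\,\frac{I_6}{I_4},\qquad\frac{E_\ell(\alpha_{\min})}{E_\ell(1)}\to1-\frac{I_6^2}{I_4I_8}.
\tag{5.2}
$$

The limiting ratio is positive, by the Schwarz inequality. It equals $1/21$ both at $r_0=3M$ and as $r_0\to\infty$. Tuning $\alpha$ for each multipole therefore lowers the coefficient but cannot change the power.

Table I compares (5.2) with the vertex of a parabola through the energies tabulated in Ref. [6] at $\alpha=0.85$, $0.9$ and $1$. No parameter has been adjusted. The comparison is only indicative, because $\ell$ is small and the inner boundary conditions differ.

**Table I.** The value of $\alpha$ that minimizes $E_\ell$.

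| $r_0/M$ | $\ell$ | Eq. (5.2) | From Ref. [6] |
|---|---|---|---|
| 10 | 3 | 0.918 | 0.898 |
| 10 | 4 | 0.950 | 0.945 |
| 20 | 3 | 0.959 | 0.949 |
| 20 | 4 | 0.975 | 0.970 |

The power law can be removed by leaving this family. Any initial function with the jumps (3.2) solves the constraint, so we may take

$$
\psi|_{t=0}=\psi_0+\frac{3M\kappa}{4r_0L^5}\,\big(3+3L|\sigma|+L^2\sigma^2\big)\,e^{-L|\sigma|}.
\tag{5.3}
$$

By (3.8) and (2.11), these data have $E_\ell=O(\ell^{-6})$. By (3.5), they also cancel the leading term of (4.3) exactly, for every $\ell\ge2$.

We can go further by taking $\psi|_{t=0}=\psi^{\rm loc}|_{t=0}$, so that $\chi_0=0$. If the order $n$ grows sufficiently slowly with $\ell$, Eq. (3.7) makes $E_\ell$ decay faster than every power of $\ell$. The particle follows the same trajectory in all these cases. The $\ell^{-4}$ radiation and its maximum at $3.33M$ are therefore due entirely to the initial data. At high $\ell$, this establishes the interpretation advanced in Ref. [5].

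These results are asymptotic, and we have not bounded the rate at which the $o(1)$ term in (4.1) vanishes. The published energies stop at $\ell=5$, where radiation from the plunge itself is still significant. At $r_0=3M$, the values of Ref. [5] exceed $C/L^4$ by factors of about 3.1, 2.3 and 1.6 for $\ell=3$, 4 and 5. At $r_0=3.5M$, the factor for $\ell=5$ is 1.2. The quadrupole still dominates the total energy, and we have not derived the position of its maximum. For a small black hole in place of a point particle, the laws can be expected to hold only while $\ell\ll r_0/m_0$.
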